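\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cLog}{\mathcal Log}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\e}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title[A short construction of signed $p$-adic $L$-functions]{A short construction of signed $p$-adic $L$-functions in weights $\leq p+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

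\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f$ a newform of weight $2\leq k\leq p+1$ that is non-ordinary at $p$. Gajek-Leonard and Lei factored the two unbounded $p$-adic $L$-functions of $f$ as an explicit logarithm matrix times a pair of bounded power series. We give a short proof of their theorem, with the same matrix, based on Lagrange interpolation at the points $0,1,\dots,k-2$. The proof also shows that the bounded series are integral. As a consequence, we recover the formulas for the Iwasawa invariants of the Mazur--Tate elements of $f$, with an explicit range of validity.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $f=\sum a_nq^n\in S_k(\Gamma_1(N))$ be a newform with $k\geq2$, $p\nmid N$ and character $\e$. We view algebraic numbers in $\overline\Q_p$ through a fixed embedding. Let $K$ be the field generated over $\Q_p$ by the $a_n$, with ring of integers $\cO$ and uniformizer $\varpi$, and put $\Lambda=\cO\lb X\rb$. We suppose that $a_p\in\varpi\cO$ and that the roots $\alpha,\beta$ of $X^2-a_pX+\e(p)p^{k-1}$ are distinct. Both roots then have valuation strictly between $0$ and $k-1$. We write $\omega$ for the Teichm\"uller character and fix $0\leq i\leq p-2$.

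Each $\Up\in\{\alpha,\beta\}$ gives a $p$-adic $L$-function $L_p(f,\Up,\omega^i,X)$, a power series whose coefficients are in general unbounded \cite{AV,Vis,MTT}. These two series were expressed in terms of bounded ones by Pollack \cite{Pol} for $a_p=0$, and by Sprung \cite{Spr12,Spr17} for $k=2$. Lei, Loeffler and Zerbes \cite{LLZ} treated higher weights using a matrix that depends on a basis of a Wach module. Recently, Gajek-Leonard and Lei \cite{GL26} extended Sprung's explicit matrices to all weights $k\leq p+1$. Their matrices $\cLog_n(f)$ are recalled in Definition~\ref{def:log}.

The purpose of this article is to give a simpler proof of their main theorem \cite[Theorem~A]{GL26}, in the following form. All objects are normalized by a cohomological period.

\begin{lthm}[Proposition~\ref{prop:log} and Theorem~\ref{thm:main}]\label{thmA}
Suppose that $k\leq p+1$. The matrices $\cLog_n(f)$ have a limit $\cLog_\infty(f)$ over $K(\alpha,\beta)\lb X\rb$, whose rows are $O(\log_p^{\ord_p\alpha})$ and $O(\log_p^{\ord_p\beta})$ respectively. There is a unique pair $L_p(f,\sharp,\omega^i,X),L_p(f,\flat,\omega^i,X)\in\Lambda$ satisfying
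\[
\frac{1}{\alpha-\beta}
\begin{bmatrix} L_p(f,\alpha,\omega^i,X)\\L_p(f,\beta,\omega^i,X)\end{bmatrix}
=\cLog_\infty(f)\begin{bmatrix} L_p(f,\sharp,\omega^i,X)\\L_p(f,\flat,\omega^i,X)\end{bmatrix}.
\]
\end{lthm}

The signed functions are those of \cite{GL26}, where they are shown to lie in $\Lambda\otimes K$. For the functions defined by Wach modules, integrality was studied by Corpuz and Lei \cite{CL} when $p>k$ and $K/\Q_p$ is unramified.

The main difficulty is to bound the denominators that appear when the $k-1$ critical twists are glued together. In \cite{GL26}, following \cite{PR,BL,CL}, one interpolates in the variable $(1+X)^{p^n}$. The nodes are then congruent modulo $p^{n+1}$, and the resulting denominators are shown to cancel by estimating finite differences and sup-norms. We interpolate instead on the group $\Z_p^\times$, inside each residue class modulo $p^{n+1}$. In the natural coordinate on such a class our nodes are $0,1,\dots,k-2$. These are distinct modulo $p$ exactly when $k\leq p+1$, so there is nothing to cancel. One identity (Lemma~\ref{lem:key}) then gives visibly integral formulas both for the entries of the matrices and for the glued Mazur--Tate elements. The signed functions are obtained by intersecting a decreasing sequence of compact subsets of $\Lambda^2$, which replaces the study of an inverse limit in \cite[Proposition~2.14 and Theorem~3.5]{GL26}.

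Apart from Weierstrass division, we quote only the classical facts needed to define $L_p(f,\Up,\omega^i,X)$, namely the rationality of modular symbols and the theorem of Amice--V\'elu and Vi\v{s}ik. They are stated in \S\ref{sec:signed}.

For $\bullet\in\{\sharp,\flat\}$, let $\mu^\bullet$ and $\lambda^\bullet$ be the Iwasawa invariants of $L_p(f,\bullet,\omega^i,X)$. Our proof also yields \cite[Theorem~B]{GL26}, which describes the invariants of the Mazur--Tate elements $\Theta_n(f,\omega^i)$. See \cite{PW,GL25} for earlier results of this kind.

\begin{lthm}[Theorem~\ref{thm:inv}]\label{thmB}
Suppose that $k\leq p+1$ and $\mu^\sharp=\mu^\flat\neq\infty$. Let $\bullet=\sharp$ for even $n$ and $\bullet=\flat$ for odd $n$, and put $q_n=\lfloor p^n/(p+1)\rfloor$. Whenever $p^n\geq(p+1)\lambda^\bullet$, we have
\[
\mu\big(\Theta_n(f,\omega^i)\big)=\mu^\bullet\quad\text{and}\quad
\lambda\big(\Theta_n(f,\omega^i)\big)=(k-1)q_n+\lambda^\bullet.
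\]
\end{lthm}

\begin{remark}
The comparison between weights $2$ and $p+1$ in \cite[Theorem~C]{GL26} is deduced there from Theorem~\ref{thmB} and \cite[Corollary~5.3]{PW}. We do not repeat that deduction.
\end{remark}

\section{The logarithm matrix when $k\leq p+1$}

From now on we assume that $2\leq k\leq p+1$.

\subsection{Preliminaries}
Fix a topological generator $u$ of $1+p\Z_p$. For $n\geq0$, put
\begin{align*}
Z_n&=\{u^j\zeta-1:\ 0\leq j\leq k-2,\ \zeta^{p^n}=1\},\\
W_n&=\prod_{x\in Z_n}(X-x)=\prod_{j=0}^{k-2}\big((1+X)^{p^n}-u^{jp^n}\big).
\end{align*}
The polynomial $W_n\in\Z_p[X]$ is distinguished of degree $(k-1)p^n$ and has simple roots. By Weierstrass division, two elements of $\Lambda$ are congruent modulo $W_n$ if and only if they agree on $Z_n$.

For $b\in\Z_p^\times$, write $b=\omega(b)u^{e(b)}$ and set $[b]=(1+X)^{e(b)}\in\Z_p\lb X\rb$. The value of $[b]$ at $x=u^j\zeta-1\in Z_n$ is $\psi_x(b)b^j$, where
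\[
\psi_x(b)=\omega^{-j}(b)\zeta^{e(b)}.
\]
Note that $\psi_x$ is a character modulo $p^{n+1}$. For $n\geq1$, it is trivial on $1+p^n\Z_p$ if and only if $x\in Z_{n-1}$.

\begin{lemma}\label{lem:key}
For $n\geq0$ and $b\in\Z_p^\times$, let
\[
E_{n,b}(z)=\sum_{t=0}^{k-2}\,[b+tp^{n+1}]\prod_{\substack{0\leq s\leq k-2\\ s\neq t}}\frac{z-s}{t-s}.
\]
This is a polynomial in $z$ of degree $\leq k-2$ with coefficients in $\Z_p\lb X\rb$. For $x=u^j\zeta-1\in Z_n$, we have
\[
E_{n,b}(z)\big|_{X=x}=\psi_x(b)\,(b+p^{n+1}z)^j.
\]
\end{lemma}
\begin{proof}
The integers $t-s$ are prime to $p$ because $k-2<p$. The two sides of the last equation have degree $\leq k-2$ in $z$ and agree at $z=0,1,\dots,k-2$.
\end{proof}

Let $\cO'$ be the ring of integers of $K(\alpha,\beta)$. For $r\geq0$, a series $\sum c_mX^m$ over $K(\alpha,\beta)$ is called $O(\log_p^r)$ if $\sup_{m\geq1}|c_m|_p/m^r<\infty$. Such series form a $\Lambda$-module. The next lemma is a form of \cite[Lemme~1.2.1]{PR} and \cite[Lemma~2.2]{BL}; we include a proof.

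\begin{lemma}\label{lem:conv}
Let $\Up\in\{\alpha,\beta\}$, $r=\ord_p\Up$ and $H_0,H_1,\ldots\in\cO'\lb X\rb$. Then $\sum_{n}\Up^{-n}W_nH_n$ converges, coefficientwise and uniformly on each disc $|X|_p\leq\rho<1$, to a series that is $O(\log_p^r)$.
\end{lemma}
\begin{proof}
Let $m\geq1$. Since $\binom{p^n}{s}=\frac{p^n}{s}\binom{p^n-1}{s-1}$ for $s\geq 1$ and $u^{jp^n}\equiv1\bmod p^n$, the coefficients of $(1+X)^{p^n}-u^{jp^n}$ in degrees $\leq m$ have absolute value at most $\min(1,mp^{-n})$. Those of $\Up^{-n}W_nH_n$ are therefore bounded by
\[
p^{rn}\min(1,mp^{-n})^{k-1}.
\]
As $0<r<k-1$, this tends to $0$ when $n\to\infty$, and it never exceeds $p^{rn}(mp^{-n})^r=m^r$. This gives coefficientwise convergence and the growth bound. Uniform convergence follows because $m^r\rho^m\to0$.
\end{proof}

\subsection{A higher weight analogue of the cyclotomic polynomials}

\begin{definition}
For $n\geq1$, let $\phi_n$ be the polynomial of degree $<(k-1)p^n$ whose values on $Z_n$ are
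\begin{equation}\label{eq:phi}
\phi_n(x)=p^{k-2}\sum_{s=0}^{p-1}\psi_x(1+sp^n)=
\begin{cases}p^{k-1}&\text{if $x\in Z_{n-1}$,}\\ 0&\text{if $x\in Z_n\setminus Z_{n-1}$.}\end{cases}
\end{equation}
\end{definition}

Thus $\phi_n(u^j\zeta-1)$ is $p^{k-2}$ times the value at $\zeta$ of the $p^n$-th cyclotomic polynomial, so $\phi_n$ is the polynomial $p^{k-2}\tilde\Phi_{n,k-1}$ of \cite{GL26}. The following statement is due to Gajek-Leonard and Lei \cite[Lemmas~2.7 and~2.8]{GL26}. We prove integrality in a different way, and then test the constant term as they do.

\begin{lemma}\label{lem:unit}
For $n\geq1$, we have $\phi_n=U_nW_n/W_{n-1}$ with $U_n\in\Z_p\lb X\rb^\times$.
\end{lemma}
\begin{proof}
Since each $E_{n,b}$ is integral of degree $\leq k-2$ in $z$, the series
\[
F=\sum_{s=0}^{p-1}p^{k-2}E_{n,1+sp^n}(-s/p)
\]
lies in $\Z_p\lb X\rb$. For $b=1+sp^n$ and $z=-s/p$ we have $b+p^{n+1}z=1$, so Lemma~\ref{lem:key} shows that $F$ takes the values \eqref{eq:phi} on $Z_n$. Hence $\phi_n$ is the remainder of $F$ on division by $W_n$, and it lies in $\Z_p[X]$.

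As $\phi_n$ vanishes at the roots of the monic polynomial $W_n/W_{n-1}$, the quotient $U_n$ also lies in $\Z_p[X]$. There are $(k-1)(p^n-p^{n-1})$ such roots. Each has the form $(\zeta-1)+\zeta(u^j-1)$ with $\zeta$ of order $p^n$, and so has valuation $1/(p^n-p^{n-1})$. The constant term of $W_n/W_{n-1}$ therefore has valuation $k-1$. Since $\phi_n(0)=p^{k-1}$, it follows that $U_n(0)$ is a unit.
\end{proof}

\subsection{Convergence of the logarithm matrix}

\begin{definition}[{\cite[Definition~2.9]{GL26}}]\label{def:log}
Put
\[
A=\begin{bmatrix}a_p&1\\-\e(p)p^{k-1}&0\end{bmatrix},\quad
A_n=\begin{bmatrix}a_p&1\\-\e(p)\phi_n&0\end{bmatrix},\quad
Q=\begin{bmatrix}\alpha&-\beta\\-\alpha\beta&\alpha\beta\end{bmatrix}.
\]
For $n\geq0$, let $C_n=A_n\cdots A_1$, with $C_0$ the identity, and let
\[
\cLog_n(f)=\begin{bmatrix}\alpha^{-n-1}&0\\0&\beta^{-n-1}\end{bmatrix}Q^{-1}C_n.
\]
\end{definition}

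Inverting $Q$, we see that the two rows of $(\alpha-\beta)\cLog_n(f)$ are
\[
R_{n,\Up}=\Up^{-n-2}\begin{bmatrix}\Up&1\end{bmatrix}C_n,\qquad \Up=\alpha,\beta.
\]

\begin{proposition}\label{prop:log}
The rows $R_{n,\Up}$ converge to a row $R_{\infty,\Up}$ whose entries are $O(\log_p^{\ord_p\Up})$, and $R_{\infty,\Up}$ agrees with $R_{n,\Up}$ on $Z_n$ for all $n\geq0$. In particular, $\cLog_\infty(f)=\lim_n\cLog_n(f)$ exists.
\end{proposition}
\begin{proof}
The row $\begin{bmatrix}\Up&1\end{bmatrix}$ is a left eigenvector of $A$ with eigenvalue $\Up$, so
\[
R_{n+1,\Up}-R_{n,\Up}=\Up^{-n-3}\begin{bmatrix}\Up&1\end{bmatrix}(A_{n+1}-A)C_n.
\]
By Lemma~\ref{lem:unit}, the matrices $A_{n+1}$ and $C_n$ have entries in $\Lambda$, and $A_{n+1}\equiv A\bmod W_n$ by \eqref{eq:phi}. The difference above thus has entries in $\Up^{-n-3}W_n\cO'\lb X\rb$, and Lemma~\ref{lem:conv} applies. Finally, $W_m$ vanishes on $Z_n$ for every $m\geq n$.
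\end{proof}

\section{Construction of the signed $p$-adic $L$-functions}\label{sec:signed}

\subsection{Modular symbols and Mazur--Tate elements}
For $c\in\Q$ and a polynomial $P\in\Q[z]$ of degree $\leq k-2$, set
\[
\varphi_c(P)=\frac{\pi\sqrt{-1}}{\Omega}\left(\int_c^{\infty}f(z)P(z)\,dz+(-1)^i\int_{-c}^{\infty}f(z)P(-z)\,dz\right),
\]
where the paths are vertical. This is the eigencomponent of the modular symbol of $f$ relevant to $\omega^i$; with the opposite sign, the Mazur--Tate elements below would all vanish.

By results of Manin and Shimura, the period $\Omega\in\C^\times$ can be chosen so that the numbers $\varphi_c(z^j)$, for $c\in\Q$ and $0\leq j\leq k-2$, lie in a finitely generated subgroup of the Hecke field of $f$ (see \cite[Ch.~I, \S2]{MTT} and \cite[Proposition~5.11]{PP}). We take $\Omega$ to be cohomological \cite[\S2.2]{PW}, which means that all the numbers $\binom{k-2}{j}\varphi_c(z^j)$ lie in $\cO$ and one of them is a unit. The binomial coefficients are prime to $p$, so $\varphi_c(z^j)\in\cO$. We extend $\varphi_c$ linearly to a $\Lambda$-valued map on polynomials of degree $\leq k-2$ in $\Lambda[z]$.

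For integers $a$, $m\geq1$ and $0\leq j\leq k-2$, let
\begin{align*}
M_j(a,m)&=\varphi_{-a/m}\big((a+mz)^j\big)\\
&=\frac{\pi\sqrt{-1}}{m\Omega}\int_0^\infty\left(f\Big(\frac{w-a}{m}\Big)+(-1)^{i+j}f\Big(\frac{w+a}{m}\Big)\right)w^j\,dw.
\end{align*}
This depends on $a$ only modulo $m$. Inserting the Hecke relation $a_pf(z)=\frac1p\sum_{s\bmod p}f(\frac{z+s}{p})+\e(p)p^{k-1}f(pz)$ in the integral gives the standard formula \cite[Ch.~I, (4.2)]{MTT}
\begin{equation}\label{eq:hecke}
a_pM_j(a,p^{n+1})=\sum_{s=0}^{p-1}M_j(a+sp^{n+1},p^{n+2})+\e(p)p^{k-2}M_j(a,p^n).
\end{equation}

\begin{definition}
For $n\geq 0$, let $I_n$ be the set of integers $0<a<p^{n+1}$ prime to $p$. The \emph{Mazur--Tate elements} of $f$ are
\[
\Theta_{n,j}(f,\omega^i)=\sum_{a\in I_n}\omega^{i-j}(a)M_j(a,p^{n+1})\,[a]\ \in\ \Lambda/\big((1+X)^{p^n}-1\big),
\]
and $\Theta_n(f,\omega^i)=\Theta_{n,0}(f,\omega^i)$. We also define
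\[
\theta_n=\sum_{a\in I_n}\omega^i(a)\,\varphi_{-a/p^{n+1}}(E_{n,a})\ \in\ \Lambda.
\]
\end{definition}

By Lemma~\ref{lem:key}, the integral series $\theta_n$ interpolates all the Mazur--Tate elements of level $n$ at once: for $x=u^j\zeta-1\in Z_n$,
\begin{equation}\label{eq:theta}
\theta_n(x)=\sum_{a\in I_n}(\omega^i\psi_x)(a)M_j(a,p^{n+1})=\Theta_{n,j}(f,\omega^i)\big|_{X=\zeta-1}.
\end{equation}

\begin{lemma}\label{lem:3term}
For $n\geq1$, we have $\theta_{n+1}\equiv a_p\theta_n-\e(p)\phi_n\theta_{n-1}\bmod W_n$.
\end{lemma}
\begin{proof}
Let $x=u^j\zeta-1\in Z_n$. The products $b(1+sp^n)$ with $b\in I_{n-1}$ and $0\leq s<p$ represent each unit modulo $p^{n+1}$ once. Hence \eqref{eq:phi} gives
\begin{equation}\label{eq:lower}
\begin{split}
p^{k-2}\sum_{a\in I_n}(\omega^i\psi_x)(a)M_j(a,p^n)
&=\phi_n(x)\sum_{b\in I_{n-1}}(\omega^i\psi_x)(b)M_j(b,p^n)\\
&=\phi_n(x)\theta_{n-1}(x).
\end{split}
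\end{equation}
The last step is \eqref{eq:theta} if $x\in Z_{n-1}$, and otherwise $\phi_n(x)=0$. Now multiply \eqref{eq:hecke} by $(\omega^i\psi_x)(a)$ and sum over $a\in I_n$. The result is $a_p\theta_n(x)=\theta_{n+1}(x)+\e(p)\phi_n(x)\theta_{n-1}(x)$.
\end{proof}

\subsection{Decomposition of the $p$-adic $L$-functions}
We first factor the series $\theta_n$. The idea of removing the matrices $A_n$ one at a time by means of the three-term relation comes from weight two \cite{Spr17}; see also \cite[Theorem~3.5]{BBL} and \cite[Theorem~3.5]{GL26}.

\begin{proposition}\label{prop:factor}
There is a vector $L\in\Lambda^2$ such that, for all $n\geq1$,
\begin{equation}\label{eq:factor}
C_nL\equiv\begin{bmatrix}\theta_n\\-\e(p)\phi_n\theta_{n-1}\end{bmatrix}\bmod W_n\Lambda^2.
\end{equation}
\end{proposition}
\begin{proof}
For $n\geq0$, put
\[
w_n=\begin{bmatrix}\theta_n\\ \theta_{n+1}-a_p\theta_n\end{bmatrix},\qquad
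S_n=\{L\in\operatorname{Frac}(\Lambda)^2:\ C_nL\in w_n+W_n\Lambda^2\}.
\]
The set $S_n$ is nonempty because $\det C_n\neq0$. Let $n\geq1$. The right side of \eqref{eq:factor} equals $A_nw_{n-1}$, which is congruent to $w_n$ modulo $W_n$ by Lemma~\ref{lem:3term}. Thus $L\in S_n$ if and only if $C_nL\in A_nw_{n-1}+W_n\Lambda^2$, that is,
\[
C_{n-1}L\in w_{n-1}+W_nA_n^{-1}\Lambda^2.
\]
Since $\det A_n=\e(p)\phi_n$, Lemma~\ref{lem:unit} shows that $W_nA_n^{-1}$ is a unit of $\Lambda$ times $W_{n-1}\operatorname{adj}(A_n)$. Therefore
\[
S_n\subseteq S_{n-1}\subseteq\dots\subseteq S_0\subseteq\Lambda^2.
\]
Each $S_n$ is then closed in $\Lambda^2$, being the preimage of a compact set under $C_n:\Lambda^2\to\Lambda^2$. As $\Lambda^2$ is compact, the sets $S_n$ have a common element.
\end{proof}

We now recall the theorem of Amice--V\'elu and Vi\v{s}ik (\cite{AV,Vis}; see \cite[Ch.~I, \S\S10--11]{MTT}). For $\Up\in\{\alpha,\beta\}$, there is a distribution $\mu_\Up$ on $\Z_p^\times$ with
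\[
\int_{a+p^{n+1}\Z_p}b^j\,d\mu_\Up(b)=\frac{M_j(a,p^{n+1})}{\Up^{n+1}}-\frac{\e(p)p^{k-2}M_j(a,p^n)}{\Up^{n+2}}
\]
for $n\geq0$, $a\in I_n$ and $0\leq j\leq k-2$, such that
\[
L_p(f,\Up,\omega^i,X):=\int_{\Z_p^\times}\omega^i(b)[b]\,d\mu_\Up(b)
\]
is $O(\log_p^{\ord_p\Up})$. Moreover, a series that is $O(\log_p^r)$ with $r<k-1$ is determined by its values on $\bigcup_nZ_n$. By \eqref{eq:theta} and \eqref{eq:lower}, the values of the $p$-adic $L$-function are
\begin{equation}\label{eq:Lp}
L_p(f,\Up,\omega^i,x)=\Up^{-n-2}\big(\Up\theta_n(x)-\e(p)\phi_n(x)\theta_{n-1}(x)\big),\qquad x\in Z_n,\ n\geq1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $L\in\Lambda^2$ be as in Proposition~\ref{prop:factor}. Then
\[
\frac{1}{\alpha-\beta}
\begin{bmatrix} L_p(f,\alpha,\omega^i,X)\\L_p(f,\beta,\omega^i,X)\end{bmatrix}=\cLog_\infty(f)\,L,
\]
and no other vector of power series satisfies this equation.
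\end{theorem}
\begin{proof}
We must show that $R_{\infty,\Up}L=L_p(f,\Up,\omega^i,X)$ for $\Up\in\{\alpha,\beta\}$. Both sides are $O(\log_p^{\ord_p\Up})$, so it is enough to compare them at $x\in Z_n$ for $n\geq1$. By Proposition~\ref{prop:log}, \eqref{eq:factor} and \eqref{eq:Lp},
\[
R_{\infty,\Up}(x)L(x)=\Up^{-n-2}\begin{bmatrix}\Up&1\end{bmatrix}C_n(x)L(x)=L_p(f,\Up,\omega^i,x).
\]
Since $0\in Z_0$, the constant term of $\cLog_\infty(f)$ is the invertible matrix $\cLog_0(f)$. This proves uniqueness.
\end{proof}

We define $L_p(f,\sharp,\omega^i,X)$ and $L_p(f,\flat,\omega^i,X)$ to be the first and second entries of $L$. This completes the proof of Theorem~\ref{thmA}.

\begin{remark}
In \cite{GL26}, both pairs of $L$-functions are introduced as limits. We check that those limits are the series considered here.
\begin{enumerate}
\item The series $L_p(f,\Up,\omega^i,X)$ is defined there as the limit of the polynomials of degree $<(k-1)p^n$ taking the values \eqref{eq:Lp} on $Z_n$. By Weierstrass division, the $n$-th polynomial differs from $R_{n,\Up}L$ by an element of $\Up^{-n-2}W_n\cO'\lb X\rb$. These differences tend to $0$ by Lemma~\ref{lem:conv}, so the limit is $R_{\infty,\Up}L$.
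\item The signed functions are defined there as the limit of the vectors $C_n^{-1}\left[\begin{smallmatrix}P_n\\-\e(p)\phi_nP_{n-1}\end{smallmatrix}\right]$, where $P_n$ is, by \eqref{eq:theta}, the remainder of $\theta_n$ modulo $W_n$. The $n$-th vector lies in $S_n$, since $W_n$ divides $\phi_nW_{n-1}$. Theorem~\ref{thm:main} shows that $\bigcap_nS_n=\{L\}$, so these vectors converge to $L$ by compactness.
\end{enumerate}
\end{remark}

\section{Iwasawa invariants of Mazur--Tate elements}

For nonzero $F\in\Lambda$, let $\mu(F)$ be the exponent of the largest power of $\varpi$ dividing $F$, and let $\lambda(F)$ be the order of vanishing at $X=0$ of $\varpi^{-\mu(F)}F$ modulo $\varpi$. Both invariants are $\infty$ for $F=0$. The invariants of a class modulo $(1+X)^{p^n}-1$ are those of its representative of degree $<p^n$. Note that
\[
q_n=\left\lfloor\frac{p^n}{p+1}\right\rfloor=\sum_{\substack{1\leq m<n\\ m\not\equiv n\bmod 2}}(p^m-p^{m-1}).
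\]
As in \cite[\S4]{GL26}, the next theorem follows by reducing $C_n$ modulo $\varpi$.

\begin{theorem}\label{thm:inv}
Suppose that $\mu^\sharp=\mu^\flat=\mu\neq\infty$. Let $n\geq1$, and put $\bullet=\sharp$ if $n$ is even and $\bullet=\flat$ if $n$ is odd. If $p^n\geq(p+1)\lambda^\bullet$, then
\[
\mu\big(\Theta_n(f,\omega^i)\big)=\mu\quad\text{and}\quad
\lambda\big(\Theta_n(f,\omega^i)\big)=(k-1)q_n+\lambda^\bullet.
\]
\end{theorem}
\begin{proof}
For $m\geq 0$, let $y_m\in\Lambda$ be the first entry of $\varpi^{-\mu}C_mL$. By \eqref{eq:theta} and \eqref{eq:factor}, the element $\Theta_n(f,\omega^i)$ is the class of $\varpi^\mu y_n$.

Since $\varpi\mid a_p$, the series $y_0$ and $y_1$ are congruent modulo $\varpi$ to the two entries of $\varpi^{-\mu}L$, and $y_{m+1}\equiv-\e(p)\phi_my_{m-1}\bmod\varpi$ for $m\geq1$. By Lemma~\ref{lem:unit}, the reduction of $\phi_m$ is a unit times $X^{(k-1)(p^m-p^{m-1})}$. Hence the reduction of $y_n$ vanishes to order exactly
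\[
(k-1)q_n+\lambda^\bullet<p\cdot\frac{p^n}{p+1}+\frac{p^n}{p+1}=p^n.
\]
As $(1+X)^{p^n}-1\equiv X^{p^n}\bmod\varpi$, this order does not change when $y_n$ is replaced by its representative of degree $<p^n$.
\end{proof}

\end{document}
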